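\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Convex polyhedra glued from regular hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex polyhedron glued edge-to-edge from regular hexagons has at most six
vertices. We show that every skeleton on at most six vertices occurs, with
every possible placement of curvatures, answering questions of Arseneva,
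Langerman and Eppstein. We also find the growth rate of the number of such
polyhedra of each flat or simplicial type.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{hexagon gluing} is a sphere made from regular hexagons of side $1$ by
identifying their sides in pairs, so that at most three corners meet at any
point. By Alexandrov's theorem \cite{alexandrov}, it is isometric to the
boundary of a unique convex polyhedron, provided that doubly covered polygons
are allowed. These degenerate polyhedra are called \emph{flat}. A polyhedron
is \emph{hexagonal} if it is similar to one arising from a hexagon gluing.

The \emph{curvature} of a vertex is $2\pi$ minus the sum of its face angles.
We call a vertex \emph{blunt} if its curvature is $2\pi/3$ and \emph{sharp} if
its curvature is $4\pi/3$, and we call a convex polyhedron \emph{admissible}
if each vertex is blunt or sharp. Hexagonal polyhedra are admissible. The
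curvatures add up to $4\pi$, so an admissible polyhedron has $v\leq 6$
vertices, of which $6-v$ are sharp.

Alexandrov's theorem does not say where the edges of the polyhedron lie, and
they usually cut across the hexagons. It is natural to ask which
\emph{skeleta}, or graphs of edges, can appear. The ten candidates are listed
in Table \ref{skeleta}, along with the names we use for them.

\begin{table}[ht]
\begin{tabular}{|l|c|l|c|}
\hline
Skeleton & Degrees & Non-triangular faces & Example in \cite{al}\\
\hline
tetrahedron & $3333$ & none & yes\\
bipyramid & $44433$ & none & yes\\
octahedron & $444444$ & none & yes\\
capped bipyramid & $554433$ & none & yes\\
\hline
quadrilateral pyramid & $43333$ & one quadrilateral & sharp apex only\\
prism & $333333$ & three quadrilaterals & yes\\
pentagonal pyramid & $533333$ & one pentagon & no\\
capped pyramid & $544333$ & one quadrilateral & no\\
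broken prism & $443333$ & two quadrilaterals & no\\
roof & $444433$ & one quadrilateral & no\\
\hline
\end{tabular}
\vspace{3pt}
\caption{Skeleta of non-flat polyhedra with at most six vertices}
\label{skeleta}
\end{table}

\subsection{Algorithmic classification}
The problem was introduced by Arseneva and Langerman \cite{al}. They showed
that flat hexagonal polyhedra come in five \emph{types}: doubles of a triangle,
a parallelogram, a trapezoid, a pentagon or a hexagon, with all angles $\pi/3$
or $2\pi/3$. Together with the ten skeleta, this makes fifteen types. They
listed by computer all gluings of at most seven hexagons, and exhibited eleven
of the fifteen types. They ended with three questions:
\begin{enumerate}
\item Do the last four skeleta of Table \ref{skeleta} occur?
\item Does every placement of the sharp vertices occur? In particular, is there
a hexagonal quadrilateral pyramid whose apex is blunt? This question is due to
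Eppstein.
\item How does the number of polyhedra of a fixed type grow with the number
of hexagons?
\end{enumerate}

The analogous classification for regular pentagons is a finite problem, and was
completed by Arseneva, Langerman and Zolotov \cite{alz}. Gluings of squares
were studied by Langerman, Potvin and Zolotov \cite{lpz}. Hexagon gluings are
infinite in number, and the cases left open in (1) and (2) all require four or
five vertices to be exactly coplanar. An approximate reconstruction of the
polyhedron cannot confirm such a coincidence.

\subsection{Arithmetic classification}
Put $\zeta=e^{i\pi/3}$ and $K=\Q(\zeta)$. Thurston \cite{thurston} gave complex
linear coordinates on the space of flat cone spheres with fixed curvatures, in
which the spheres tiled by equilateral triangles are the points of a
$\Z[\zeta]$-lattice. Engel and Smillie used theta functions to count these
lattice points. They obtained exact weighted counts of the convex tilings by
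triangles, squares or hexagons \cite{es18}, and proved modularity of the count
for each list of curvatures \cite{es23}.

These results are intrinsic, and take no account of the skeleton. In Thurston's
coordinates, a simplicial skeleton occupies an open set, which contains many
lattice points. Any other skeleton occupies part of a real algebraic subvariety
of positive codimension. So (1) and (2) ask whether certain varieties have
rational points in certain regions.

We answer them by changing coordinates. For pyramids, we unfold the lateral
faces and place the origin beneath the apex; the equations then become
bilinear. For prisms and broken prisms, we work with the face normals, on which
the curvatures impose linear conditions.

\subsection{Main results}
Questions (1) and (2) both have positive answers.

\begin{theorem}\label{exist}
Fix a skeleton in Table \ref{skeleta}, with $v$ vertices, and any set of $6-v$
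of its vertices. There are infinitely many pairwise non-similar hexagonal
polyhedra with this skeleton and this set of sharp vertices.
\end{theorem}

Examples \ref{ex-pent}, \ref{ex-epp}, \ref{ex-broken} and \ref{ex-roof} give
explicit coordinates. For nine of the ten skeleta, we show that admissibility
is the only constraint on the shape, up to an arbitrarily small error.

\begin{theorem}\label{dense}
Let $P$ be a non-flat admissible polyhedron which is not a roof. Then $P$ is a
limit of hexagonal polyhedra having the same skeleton and the same curvatures.
\end{theorem}

\begin{definition}
For a type $\tau$, let $N_\tau(T)$ be the number of congruence classes of
polyhedra of type $\tau$ which arise from gluings of at most $T$ hexagons.
\end{definition}

We write $f\asymp g$ if $f/g$ lies between two positive constants for all large
values of the argument.

\begin{theorem}\label{count}
For the flat and simplicial types, $N_\tau(T)\asymp g_\tau(T)$, where $g_\tau$
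is as follows:
\begin{center}
\begin{tabular}{|l|c||l|c|}
\hline
Flat type & $g_\tau(T)$ & Simplicial type & $g_\tau(T)$\\
\hline
triangle & $T(\log T)^{-1/2}$ & tetrahedron & $T^2$\\
parallelogram & $T(\log T)^{3/2}$ & bipyramid & $T^3$\\
trapezoid & $T(\log T)^{3/2}$ & octahedron & $T^4$\\
pentagon & $T^{3/2}$ & capped bipyramid & $T^4$\\
hexagon & $T^2$ & & \\
\hline
\end{tabular}
\end{center}
For each remaining type, with $v$ vertices, $N_\tau(T)=O(T^{v-2})$.
\end{theorem}

Two things are left open. We do not know whether Theorem \ref{dense} holds for
roofs. And for the six non-simplicial skeleta, we have only an upper bound in
Question (3), not the order of growth.

\section{Rationality of gluings}

We first reduce the existence of a gluing to a condition on the faces. The
following is a version for hexagons of Thurston's lattice description
\cite{thurston}.

Cut the surface of a convex polyhedron $P$ along a spanning tree of its
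skeleton, and develop the resulting disc into $\C$, allowing overlaps. We call
this a \emph{development} of $P$. Its \emph{corners} are the images of the
vertices. The sides of the disc are identified in pairs by
orientation-preserving isometries of $\C$.

\begin{proposition}\label{integral}
Let $P$ be admissible, possibly flat. Suppose it has a development with all
corners in $\Z[\zeta]$. Then the surface of $P$ is glued edge-to-edge from
$2\operatorname{Area}(P)/\sqrt3$ regular hexagons of side $1/\sqrt3$.
\end{proposition}

\begin{proof}
The linear holonomy of the surface is generated by rotations through the
curvatures. So each side identification has the form $z\mapsto\zeta^{2k}z+b$.
It sends a corner to a corner, and hence $b\in\Z[\zeta]$.

Consider the tiling of $\C$ by regular hexagons of side $1/\sqrt3$ with vertex
set $\Z[\zeta]\cup(\Z[\zeta]+(1-\zeta^2)^{-1})$. It is invariant under all of
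these identifications. Its edges therefore define a graph on the surface, whose
vertex set includes the vertices of $P$. A complementary region contains no
cone point, so it develops as a covering of an open hexagon, and is isometric
to that hexagon. Each hexagon has area $\sqrt3/2$.
\end{proof}

\begin{definition}
A polygon is \emph{rational} if it is congruent to a polygon with vertices
in $K$.
\end{definition}

\begin{corollary}\label{rational}
An admissible polyhedron with rational faces is hexagonal.
\end{corollary}

\begin{proof}
An isometry of $\C$ which sends two distinct points of $K$ into $K$ preserves
$K$. Place one face with its vertices in $K$, and develop the others one at a
time. All corners lie in $K$. Clear denominators and apply Proposition
\ref{integral}.
\end{proof}

Simplicial polyhedra impose no further equations.

\begin{proposition}\label{simplicial}
Let $P$ be an admissible simplicial polyhedron with $v$ vertices, and let
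$x_P\in\C^{2v-2}$ be the list of corners of a development, the first corner
being $0$. Then $x_P$ lies in a linear subspace $W$ of dimension $v-2$, defined
over $K$, with the following property. Each $x\in W$ near $x_P$ is the list of
corners of a polyhedron near $P$, with the same skeleton and curvatures.
\end{proposition}

\begin{proof}
Each of the $v-1$ pairs of identified sides satisfies an equation
$e'=-\zeta^{2k}e$ between its side vectors. Let $W$ be defined by these
equations. Its coordinates are $v-1$ side vectors, subject to the relation
that the boundary closes up. This relation is non-trivial, because
$\zeta^{2k}\neq1$ at a leaf of the tree.

A point $x\in W$ near $x_P$ determines triangles whose side lengths match in
pairs. The angle sums at the vertices are determined modulo $2\pi$ by the
exponents $k$, so by continuity they equal those of $P$. By Dehn's theorem
\cite{dehn}, a strictly convex simplicial polyhedron is infinitesimally rigid.
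Thus its $3v-6$ edge lengths are local coordinates on the space of vertex
positions modulo isometry, and the lengths determined by $x$ are realized
near $P$.
\end{proof}

The $K$-points of $W$ are dense, so Theorem \ref{dense} holds for simplicial
polyhedra.

\section{Pyramids and capped pyramids}

Identify $\R^3$ with $\C\times\R$. Consider a pyramid with apex $S=(0,h)$,
$h>0$, whose base has vertices $B_0,\dots,B_{k-1}\in\C$ in counterclockwise
order. Indices are taken modulo $k$. Let $\kappa_j$ and $\kappa_S$ be the
curvatures at $B_j$ and $S$. Let $\theta_j$ be the exterior angle of the base
at $B_j$, and $\delta_j$ the dihedral angle along $B_jB_{j+1}$.

Unfold the face $SB_jB_{j+1}$ outward into $\C$, and let $X_j$ be the image of
$S$. This is the star-shaped net used in \cite{thurston}. The vector $X_j$ is
an outward normal to $B_jB_{j+1}$, of length $h\cot(\delta_j/2)$. The gap in
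the net at $B_j$ is the curvature:
\begin{equation}\label{gap}
X_j-B_j=e^{i\kappa_j}(X_{j-1}-B_j).
\end{equation}
So the $X_j$ and $\kappa_j$ determine the $B_j$.

\begin{lemma}\label{bilinear}
For any points satisfying \eqref{gap}, with $0<\kappa_j<2\pi$, we have
\[
|X_j-B_j|^2-|B_j|^2=b_j(X_{j-1},X_j),\qquad
b_j(X,X'):=\frac{\im(e^{-i\kappa_j/2}\,\overline{X}X')}{\sin(\kappa_j/2)}.
\]
In particular, for a pyramid, $b_j(X_{j-1},X_j)=h^2$ for all $j$.
\end{lemma}

\begin{proof}
Put $\epsilon=e^{i\kappa_j}$. Then $(1-\epsilon)B_j=X_j-\epsilon X_{j-1}$ and
$(1-\epsilon)(X_j-B_j)=\epsilon(X_{j-1}-X_j)$. So the left side is
$2\operatorname{Re}((\bar\epsilon-1)\overline{X}_{j-1}X_j)/|1-\epsilon|^2$,
which simplifies to $b_j(X_{j-1},X_j)$. For a pyramid, $|X_j-B_j|$ is the
length of the edge $SB_j$.
\end{proof}

If $B_j$ is blunt or sharp, then $e^{i\kappa_j/2}\in K$ and
$\sin(\kappa_j/2)=\sqrt3/2$. Thus $b_j$ is a non-degenerate $\Q$-valued
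bilinear form on $K$. The equations of Lemma \ref{bilinear} now have a solution
in closed form.

\begin{proposition}\label{explicit}
Let $\kappa_0,\dots,\kappa_{k-1},\kappa_S\in\{2\pi/3,4\pi/3\}$ have sum $4\pi$.
Assume that $k\geq4$, or that $k=3$ and $\kappa_S=2\pi/3$. Then
\[
h^2=k,\qquad X_j=e^{i(\kappa_1+\dots+\kappa_j)/2}\,Y_j,\qquad
Y_j=(k-j)+je^{i\kappa_S/2}
\]
define a hexagonal pyramid with these curvatures.
\end{proposition}

\begin{proof}
Here $0\leq j\leq k$ and $\kappa_k=\kappa_0$. The formula gives $X_k=k=X_0$, so
the indices may be read modulo $k$. Since
$\im(\overline{Y}_{j-1}Y_j)=k\sqrt3/2$, we have $b_j(X_{j-1},X_j)=k$ for
all $j$.

Define $B_j\in K$ by \eqref{gap}, that is,
$B_j=\frac{i}{\sqrt3}(e^{-i\kappa_j/2}X_j-e^{i\kappa_j/2}X_{j-1})$. The $Y_j$
are equally spaced on a line, from which we find
\[
B_{j+1}-B_j=\tfrac{i}{\sqrt3}
\bigl(a_j-\cos\tfrac{\kappa_j}{2}-\cos\tfrac{\kappa_{j+1}}{2}\bigr)X_j.
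\]
Here $a_j=2$ for $0<j<k$, and $a_0=(2k-2+2\cos(\kappa_S/2))/k$. Our hypotheses
give $a_j>1$, so $B_{j+1}-B_j$ is a positive multiple of $iX_j$. The angle from
$X_{j-1}$ to $X_j$ lies strictly between $\kappa_j/2$ and
$(\kappa_j+\kappa_S)/2\leq\pi$, and these angles add up to $2\pi$. Hence the
$B_j$ form a strictly convex polygon with outward normals $X_j$.

Take the pyramid over this polygon with apex $S=(0,\sqrt k)$. By Lemma
\ref{bilinear}, the face $SB_jB_{j+1}$ is congruent to $X_jB_jB_{j+1}$. The
point $X_j$ lies beyond the line $B_jB_{j+1}$, because
$2\operatorname{Re}(\overline{B}_jX_j)=|X_j|^2-k<2|X_j|^2$. So our figure is
the net of the pyramid, and \eqref{gap} shows that the curvature at $B_j$ is
$\kappa_j$. The curvature at $S$ is then $\kappa_S$. The faces are rational, so
Corollary \ref{rational} applies.
\end{proof}

In the next two examples we multiply the net by $1-\zeta^2$, which puts its
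corners in $\Z[\zeta]$, and we write $(x,y)$ for $x+y\sqrt{-3}$.

\begin{example}\label{ex-pent}
For $k=5$ we get the pentagonal pyramid with base
\[
(2,-2),\quad(4,0),\quad(1,2),\quad(-3,1),\quad(-\tfrac52,-\tfrac32)
\]
and apex at height $\sqrt{15}$ above the origin. It has area $50\sqrt3$, and is
glued from $100$ hexagons.
\end{example}

\begin{example}\label{ex-epp}
For $k=4$ and $\kappa_0=4\pi/3$ we get the pyramid with base
\[
(-\tfrac12,-\tfrac72),\quad(3,0),\quad(\tfrac12,\tfrac32),\quad
(-\tfrac52,\tfrac12)
\]
and apex at height $\sqrt{12}$ above the origin. The first base vertex is sharp
and the apex is blunt. It is glued from $79$ hexagons. This answers Eppstein's
question.
\end{example}

We next allow one base vertex to leave the plane of the others.

\begin{definition}
For $k\geq4$, a \emph{lifted pyramid} is a convex polyhedron whose faces are
the polygon $B_1\cdots B_{k-1}$, the triangle $B_{k-1}B_0B_1$, and the $k$
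triangles $SB_jB_{j+1}$. It is a bipyramid for $k=4$, and a capped pyramid for
$k=5$.
\end{definition}

Position a lifted pyramid so that $B_1,\dots,B_{k-1}\in\C$ and $S=(0,h)$.
Unfold $B_{k-1}B_0B_1$ into $\C$, and then unfold the lateral faces. This
defines points $X_j$ satisfying \eqref{gap}, where $B_0$ now denotes the
unfolded position. The equation $b_j(X_{j-1},X_j)=h^2$ holds for $j\neq0$.

\begin{lemma}\label{deform}
Let $P$ be an admissible pyramid or lifted pyramid. Let $(X'_j,h')$ be
sufficiently close to $(X_j,h)$, with $b_j(X'_{j-1},X'_j)=h'^2$ for $j\neq0$.
Put $\beta=b_0(X'_{k-1},X'_0)$. Then the $X'_j$ come from a polyhedron $P'$
near $P$, with the same curvatures, in each of the following cases:
\begin{enumerate}
\item $P$ is a pyramid and $\beta=h'^2$. Then $P'$ is a pyramid.
\item $P$ is a pyramid, $k\geq4$ and $\beta<h'^2$. Then $P'$ is a lifted
pyramid.
\item $P$ is a lifted pyramid. Then so is $P'$.
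\end{enumerate}
If all $X'_j$ lie in $K$, then $P'$ is hexagonal.
\end{lemma}

\begin{proof}
Define $B'_j$ by \eqref{gap} and put $S'=(0,h')$. For $j\neq0$, the distance
from $S'$ to $B'_j$ is $|X'_j-B'_j|$, by Lemma \ref{bilinear}. It remains to
rotate $B'_0$ about the line $B'_{k-1}B'_1$ until its distance to $S'$ is
$|X'_0-B'_0|$.

In case (1), no rotation is needed. In case (2), the distance must be slightly
decreased. This is achieved by a small rotation into the upper half-space,
which makes $B'_{k-1}B'_1$ a convex edge. In case (3), the four points
$S,B_{k-1},B_0,B_1$ of $P$ are not coplanar. So the required position exists,
and depends continuously on the data.

In every case, the strict inequalities expressing the convexity of $P$ persist.
The faces of $P'$ are congruent to the pieces of the planar figure, so
\eqref{gap} shows that the curvatures are unchanged. If the $X'_j$ lie in $K$,
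then so do the $B'_j$, and the faces are rational.
\end{proof}

\begin{corollary}\label{lifted}
There is a hexagonal capped pyramid. There are hexagonal bipyramids whose sharp
vertex has degree $3$, and whose sharp vertex has degree $4$.
\end{corollary}

\begin{proof}
In Proposition \ref{explicit}, replace $Y_{k-1}$ by $Y_{k-1}-\eta Y_{k-2}$ for
a small rational $\eta>0$. This leaves $b_j=k$ for $j\neq0$, and changes $b_0$
to $k-2k\eta$. Apply Lemma \ref{deform}(2) with $k=5$, with $k=4$ and $B_0$
sharp, and with $k=4$ and $S$ sharp.
\end{proof}

\begin{proposition}\label{dense-pyramid}
Theorem \ref{dense} holds for pyramids and lifted pyramids.
\end{proposition}

\begin{proof}
Choose $h'$ near $h$ with $h'^2\in\Q$, and choose $X'_0\in K$ near $X_0$. Given
$X'_{j-1}\in K$, the equation $b_j(X'_{j-1},X)=h'^2$ defines a line on which
the points of $K$ are dense. So we can successively choose $X'_j\in K$ on this
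line and near $X_j$. For a lifted pyramid, we do this for $j=1,\dots,k-1$ and
apply Lemma \ref{deform}(3).

For a pyramid, we stop at $j=k-2$. The last point $X'_{k-1}$ must lie on two
lines defined over $\Q$, and it suffices to show that they are transverse at
$P$. Their directions are $e^{i\kappa_{k-1}/2}X_{k-2}$ and
$e^{-i\kappa_0/2}X_0$. The angle between these is $\varphi_{k-1}+\varphi_0$,
where $\varphi_j=\theta_j-\kappa_j/2$. Each $\varphi_j$ is positive, since
$b_j(X_{j-1},X_j)>0$, and $\sum\varphi_j=\kappa_S/2<\pi$. So the angle lies in
$(0,\pi)$, and Lemma \ref{deform}(1) applies.
\end{proof}

\section{Broken prisms and roofs}

The prism has triangular faces $p_1p_2p_3$ and $q_1q_2q_3$, joined by edges
$p_jq_j$. The broken prism has the additional edge $p_1q_3$.

\begin{example}\label{ex-broken}
In this example, $(x,y,z)$ stands for the point $(x,y,\sqrt3z)$. Let
\[
\begin{array}{lll}
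p_1=(3,0,2), & p_2=(0,0,3), & p_3=(0,2,3),\\
q_1=(2,0,0), & q_2=(0,0,0), & q_3=(0,3,1).
\end{array}
\]
Their convex hull is a broken prism, with faces given by
\[
x\geq0,\quad y\geq0,\quad x+3z\leq9,\quad y\leq3z,\quad
5x+6y+3z\leq21,\quad 6x+5y-3z\leq12.
\]
The half-turn $(x,y,z)\mapsto(y,x,3-z)$ exchanges $p_1,p_2,p_3$ with
$q_3,q_2,q_1$. The face angles at $p_2$ are $\pi/3$, $\pi/2$, $\pi/2$. Those at
$p_3$ are $\pi/3$ and $\arccos(\pm1/\sqrt{13})$. So $p_2,p_3,q_1,q_2$ are
blunt. By symmetry and the Gauss--Bonnet theorem, so are $p_1$ and $q_3$.

Each face is congruent to one of the polygons with vertices
\[
\{0,\,2,\,3+2\sqrt{-3},\,3\sqrt{-3}\},\qquad\{0,\,2,\,2\sqrt{-3}\},\qquad
\{0,\,4,\,1+2\sqrt{-3}\}.
\]
By Corollary \ref{rational}, this broken prism is hexagonal.
\end{example}

To approximate an arbitrary prism or broken prism, we use the rational
structure $V=K\times\Q$ on $\C\times\R$. Inner products of vectors in $V$ lie
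in $\Q$, and determinants lie in $\sqrt3\,\Q$. Suppose that a face has its
vertices and its unit normal in $V$. The reflection exchanging this normal with
$(0,1)$ preserves $V$, so the face is rational.

The curvature of a vertex is the area of its \emph{Gauss cell}, the convex
spherical polygon spanned by the normals of the adjacent faces. By a formula of
Euler, see \cite{eriksson}, a positively oriented spherical triangle has area
$2\arg Z$, where
\[
Z(n_1,n_2,n_3)=1+n_1\cdot n_2+n_2\cdot n_3+n_3\cdot n_1+i\det(n_1,n_2,n_3).
\]
This function is affine in each argument, and takes values in $K$ on $V$. Let
$\xi$ denote stereographic projection from $-g$, normalized so that
$\xi(g)=0$. Then $Z(g,n,n')$ is a positive multiple of
$1+\overline{\xi(n)}\xi(n')$. In particular, if two vertices and the area of a
triangle are fixed, then the third vertex moves on a circle through the
antipodes of the other two. This is Lexell's theorem.

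\begin{proposition}\label{dense-prism}
Theorem \ref{dense} holds for prisms and broken prisms.
\end{proposition}

\begin{proof}
Order the faces as follows:
\begin{align*}
\text{prism:}&\quad p_1p_2p_3,\ \ p_1p_2q_2q_1,\ \ p_2p_3q_3q_2,\ \
p_3p_1q_1q_3,\ \ q_1q_2q_3;\\
\text{broken prism:}&\quad p_1p_2q_2q_1,\ \ p_2p_3q_3q_2,\ \ p_1p_2p_3,\ \
q_1q_2q_3,\ \ p_1p_3q_3,\ \ p_1q_3q_1.
\end{align*}
Say that a face \emph{completes} a vertex if it is the last face containing it.
Disregard the vertex $q_3$. Then every face completes no vertex, one vertex, or
the two ends of one of its edges. We replace the unit normals, in order, by
nearby unit vectors in $V$, keeping the area of each completed Gauss cell equal
to $2\pi/3$. The cell of $q_3$ then has this area too, since the cells tile the
sphere.

The unit vectors in $V$ are dense in the sphere, which handles a face
completing no vertex. Suppose that the face with normal $n$ completes a vertex
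$u$, whose cell has vertices $n,g_1,\dots,g_r$ in cyclic order. The $g_j$ have
already been replaced by vectors $g'_j\in V$. The condition on the new normal
$n'$ is locally
\[
\im\bigl(\lambda Z(n',g'_1,g'_r)\bigr)=0,
\]
where $\lambda\in K^\times$ is $\bar\zeta$ times the product of the values of
$Z$ on a triangulation of the polygon $g'_1\cdots g'_r$. This is a circle cut
out by a rational plane, and it contains the point $-g'_1\in V$. Projecting
from that point, we see that $V$ is dense in the circle. So we can choose $n'$
near $n$.

Now suppose that the face completes both ends of an edge. Let $g$ be the normal
of the other face $F$ along this edge. We get two rational circles through
$-g'$. If they are transverse, then their second intersection point lies in $V$
and depends continuously on the data. So it suffices to check transversality
for the original polyhedron.

The two circles fix the areas $\Omega_1,\Omega_2$ of two triangles with common
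side $gn$. Let $\alpha_1,\alpha_2$ be their angles at $g$. Under $\xi$ the
circles become lines, and the formula for $Z$ shows that the angle between them
is
\begin{equation}\label{angle}
(\alpha_1-\Omega_1/2)+(\alpha_2-\Omega_2/2).
\end{equation}
Cut all Gauss cells containing $g$ into triangles by the diagonals from $g$.
Our two triangles are among these, and there is at least one other. Each
triangle lies strictly inside a lune with vertex $g$, so its quantity
$\alpha-\Omega/2$ is positive. These quantities add up to
$2\pi-\ell\pi/3\leq\pi$, where $\ell\geq3$ is the number of vertices of $F$.
Hence \eqref{angle} lies in $(0,\pi)$, and the circles are transverse.

It remains to position the planes. For the prism, take any nearby rational
planes with the new normals. For the broken prism, choose $p'_1,q'_3\in V$ near
$p_1,q_3$, on a line orthogonal to the new normals of the two faces containing
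the edge $p_1q_3$. Every face contains $p_1$ or $q_3$, and we pass its new
plane through the corresponding new points. In both cases all other vertices
have degree $3$. So the skeleton is unchanged and the vertices lie in $V$. The
faces are therefore rational, and Corollary \ref{rational} applies.
\end{proof}

We obtain roofs by reflecting a pyramid in its base. Consider any pyramid, in
the notation of Section 3, and put $t_j=\tan(\delta_j/2)=h/|X_j|$. Lemma
\ref{bilinear} reads
$t_{j-1}t_j=\sin(\theta_j-\kappa_j/2)/\sin(\kappa_j/2)$. If $\sigma_j$ is the
sum of the two lateral face angles at $B_j$, then
$\kappa_j=\pi+\theta_j-\sigma_j$, and we recover one of Napier's analogies:
\begin{equation}\label{napier}
\tan\frac{\theta_j}{2}\,\tan\frac{\sigma_j}{2}
=\frac{1+t_{j-1}t_j}{1-t_{j-1}t_j}.
\end{equation}

\begin{proposition}\label{roof}
Let $x$ be a rational number with $\sqrt3<x\leq5/2$, and put
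\begin{align*}
a&=\sqrt3\,(x^2-1)(9-x^2), & b&=(x^2+3)(9-x^2),\\
c&=4\sqrt3\,x(x^2-3), & e&=9+18x^2-3x^4.
\end{align*}
The convex hull of $(\pm a,0,0)$, $(0,\pm b,0)$ and $(0,\pm e,c)$ is a
hexagonal roof.
\end{proposition}

\begin{proof}
We have $a,c,e>0$ and $b-e=2(x^2-3)^2>0$. The last four points form an
isosceles trapezoid. Let $\theta$ be its exterior angle at the ends of the long
side. From $\cot(\pi-\theta)=(b-e)/c$ we get
\[
\tan\frac\theta2=\frac{x}{\sqrt3},\qquad
\sin\theta=\frac{2\sqrt3\,x}{x^2+3},\qquad \cos\theta=\frac{3-x^2}{x^2+3}.
\]
The exterior angle at the ends of the short side is $\pi-\theta$.

Consider the pyramid over the trapezoid with apex $(a,0,0)$. The cotangents of
its dihedral angles along the long side, the legs and the short side are $0$,
$b\sin\theta/a$ and $c/a$. The corresponding half-angle tangents are
\[
t_0=1,\qquad t_1=\frac{x-1}{x+1},\qquad
t_2=\frac{(3-x)(x+1)}{(3+x)(x-1)}.
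\]
The right side of \eqref{napier} equals $x$ at the ends of the long side, and
$3/x$ at the ends of the short side. So $\sigma=2\pi/3$ at all four base
vertices.

Since $0<t_1,t_2<1$, the union of this pyramid and its mirror image is convex.
The two faces over the long side merge into a rhombus, and the other six faces
are triangles. The vertices $(0,\pm b,0)$ have degree $3$ and the others have
degree $4$, so the union is a roof. The four vertices of the trapezoid are
blunt. By symmetry and the Gauss--Bonnet theorem, so are the other two.

The diagonals of the rhombus are $2b\in\Q$ and $2a\in\sqrt3\,\Q$, so it is
rational. Each triangle has as its base a side of the trapezoid, of rational
length $2e$ or $2(x^4-9)$. Its altitude is $a(1+t_j^2)/2t_j\in\sqrt3\,\Q$. The
foot of this altitude is at the rational distance $e$ or $b|\cos\theta|$ from
an end of the base. So the triangles are rational too, and Corollary
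\ref{rational} applies.
\end{proof}

\begin{example}\label{ex-roof}
Taking $x=2$ gives the hexagonal roof with vertices $(\pm15\sqrt3,0,0)$,
$(0,\pm35,0)$ and $(0,\pm33,8\sqrt3)$.
\end{example}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{dense}]
Combine Propositions \ref{simplicial}, \ref{dense-pyramid} and
\ref{dense-prism}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Up to automorphisms of the skeleton, the sharp vertices can be placed in two
ways on the bipyramid and on the quadrilateral pyramid, and in one way on every
other skeleton. Proposition \ref{explicit} realizes the tetrahedron, both
quadrilateral pyramids and the pentagonal pyramid. Corollary \ref{lifted}
realizes both bipyramids and the capped pyramid. Example \ref{ex-broken} and
Proposition \ref{roof} realize the broken prism and the roof. The octahedron,
the capped bipyramid and the prism are realized in \cite[Sec.~4]{al}.

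In each case, a similarity invariant can be varied. For simplicial skeleta, the
space $W$ of Proposition \ref{simplicial} has dimension at least $2$. In
Proposition \ref{dense-pyramid}, sliding $X'_1$ along its line changes the
angle between $X'_0$ and $X'_1$. In Proposition \ref{dense-prism}, the first
two normals are unconstrained. In Proposition \ref{roof}, the angle $\theta$
varies with $x$. Thus we get infinitely many similarity classes.
\end{proof}

\section{Enumeration by type}

Our upper bounds for non-flat polyhedra come from modular forms. A
triangulation of the sphere is \emph{convex} if every vertex has valence at
most $6$. Its \emph{curvature profile} is the list of non-zero values of
$6-\text{valence}$.

\begin{theorem}[{Engel--Smillie \cite[Sec.~3]{es23}}]\label{es}
Let $\kappa$ be a curvature profile of length $v\geq4$. For $n\geq1$, let $c_n$
be the weighted number of convex triangulations with $2n$ triangles whose
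profile is $\kappa$ or a collision of $\kappa$. Here the triangulations are
regarded as orbits of vectors in a fixed lattice, each weighted by the
reciprocal of the order of its finite stabilizer. For a suitable $c_0$, the
series $f_\kappa=\sum c_nq^n$ is a modular form of weight $v-2$ for
$\Gamma_1(6)$ when $v>4$, and a quasimodular form of weight $2$ for
$\Gamma_1(6)$ when $v=4$.
\end{theorem}

\begin{proposition}\label{upper}
For any skeleton $\tau$ with $v$ vertices, $N_\tau(T)=O(T^{v-2})$.
\end{proposition}

\begin{proof}
Cutting each hexagon into six triangles turns a gluing of $n$ hexagons into a
convex triangulation with $6n$ triangles. Its profile $\kappa$ has length $v$,
and depends only on $v$. The triangulation determines the polyhedron. Finite
groups of automorphisms of a fixed lattice have bounded order, so the weights
in Theorem \ref{es} are bounded below. Hence $N_\tau(T)=O(\sum_{1\leq n\leq3T}c_n)$.

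Put $q=e^{-2\pi y}$. The transformation law at the cusp $0$ gives
$f_\kappa=O(y^{2-v})$ as $y\to0$. Since $c_n\geq0$ for $n\geq1$, the result
follows on taking $y=1/T$.
\end{proof}

\begin{proposition}\label{lower}
For a simplicial skeleton $\tau$ with $v$ vertices,
$N_\tau(T)\asymp T^{v-2}$.
\end{proposition}

\begin{proof}
By Theorem \ref{exist}, there is an admissible polyhedron $P$ of type $\tau$.
Let $W$ be as in Proposition \ref{simplicial}, and let $U\subset W$ be the cone
over a small ball about $x_P$. The points of $W$ with coordinates in
$\Z[\zeta]$ form a free $\Z[\zeta]$-module of rank $v-2\geq2$. Call such a
point \emph{primitive} if its coordinates generate the unit ideal.

Area is positive and homogeneous of degree $2$ on $U$. By M\"obius inversion
over $\Z[\zeta]$, the number of primitive points of $U$ with area at most
$\sqrt3\,T/2$ is $\asymp T^{v-2}$. By Proposition \ref{integral}, each of them
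gives, after scaling by $\sqrt3$, a polyhedron of type $\tau$ glued from at
most $T$ hexagons.

Suppose that two primitive points give congruent polyhedra, by a congruence
respecting the labels of the vertices. Then they differ by a scalar in $K$,
which must be a unit of $\Z[\zeta]$. So each congruence class arises a bounded
number of times. Together with Proposition \ref{upper}, this proves the claim.
\end{proof}

For flat polyhedra, the count reduces to one of plane polygons.

\begin{proposition}\label{flat}
The flat types have the growth rates stated in Theorem \ref{count}.
\end{proposition}

\begin{proof}
Let $F$ be a polygon with angles $\pi/3$ and $2\pi/3$. If its double is glued
from hexagons, then $F$ can be placed with its vertices in $\Z[\zeta]$, as in
\cite[Sec.~3]{al}.

Conversely, suppose that $F$ has its vertices in $\Z[\zeta]$. Its side vectors
are $a_j\zeta^{k_j}w$, for coprime positive integers $a_j$ and some $w\in K$.
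Coprimality gives $w\in\Z[\zeta]$. So up to translation $F=wF_0$, where $F_0$
is a \emph{primitive} polygon: one whose sides follow the lines of the
triangular lattice and have coprime lengths. Reflection in a side of $F$
preserves $w\Z[\zeta]$. By Proposition \ref{integral}, the double of $\sqrt3F$
is then glued from hexagons.

Thus, up to a constant factor in $T$, we must count such polygons $F$ of area
at most $T$. The congruence class of $F$ amounts to that of $F_0$, together
with the norm $m=|w|^2$. Let $A_\tau(Y)$ be the number of congruence classes of
primitive polygons of type $\tau$ made of at most $Y$ unit triangles. We must
estimate
\begin{equation}\label{sum}
\sum_m A_\tau(T/m),
\end{equation}
where $m$ runs over the positive integers which are norms from $\Z[\zeta]$.

There is one primitive triangle. A parallelogram with sides $a,b$ has $2ab$
unit triangles, and a trapezoid with parallel sides $b$ and $a+b$ has
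$a(a+2b)$. In both cases $A_\tau(Y)\asymp Y\log Y$.

A pentagon or hexagon is obtained from a triangle of side $d+x+y+z$ by cutting
off corners of sides $x,y,z$. Here $d\geq0$, and $z=0$ for a pentagon. The
number of unit triangles is
\[
d^2+2d(x+y+z)+2(xy+yz+zx).
\]
So there are $r=3$ or $r=4$ parameters, whose pairwise products are at most
$Y$. If the second largest is $s$, then $1\leq s\leq\sqrt Y$ and the largest is
at most $Y/s$. Hence
\[
A_\tau(Y)=O\Bigl(\sum_{s\leq\sqrt Y}s^{r-2}\,Y/s\Bigr)=O(Y^{r/2}).
\]
Taking all parameters below a small multiple of $\sqrt Y$ gives the matching
lower bound.

By a theorem of Bernays \cite{bernays}, the number of norms up to $Y$ is
$\asymp Y(\log Y)^{-1/2}$. This settles the triangle. For the parallelogram and
the trapezoid, partial summation shows that \eqref{sum} has the order of
\[
T\int_1^{\log T}(\log T-u)\,u^{-1/2}\,du\ \asymp\ T(\log T)^{3/2}.
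\]
For the pentagon and the hexagon, $\sum m^{-r/2}$ converges, so \eqref{sum} has
the order of $T^{r/2}$.
\end{proof}

Theorem \ref{count} follows from Propositions \ref{upper}, \ref{lower} and
\ref{flat}.

\begin{remark}
The half-integral powers of $\log T$ appear because we count polyhedra rather
than gluings. Two multipliers $w$ of equal norm give congruent polygons, though
in general they give different tilings.
\end{remark}

\begin{thebibliography}{10}

\bibitem{alexandrov}
A.~D. Alexandrov, \emph{Convex polyhedra}, Springer, Berlin, 2005.

\bibitem{al}
E.~Arseneva and S.~Langerman, \emph{Which convex polyhedra can be made by
gluing regular hexagons?}, Graphs Combin. \textbf{36} (2020), 339--345.

\bibitem{alz}
E.~Arseneva, S.~Langerman and B.~Zolotov, \emph{A complete list of all convex
polyhedra made by gluing regular pentagons}, arXiv:2007.01753.

\bibitem{bernays}
P.~Bernays, \emph{\"Uber die Darstellung von positiven, ganzen Zahlen durch die
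primitiven, bin\"aren quadratischen Formen einer nicht-quadratischen
Diskriminante}, Dissertation, G\"ottingen, 1912.

\bibitem{dehn}
M.~Dehn, \emph{\"Uber die Starrheit konvexer Polyeder}, Math. Ann. \textbf{77}
(1916), 466--473.

\bibitem{es18}
P.~Engel and P.~Smillie, \emph{The number of convex tilings of the sphere by
triangles, squares, or hexagons}, Geom. Topol. \textbf{22} (2018), 2839--2864.

\bibitem{es23}
P.~Engel and P.~Smillie, \emph{Exact enumeration of fullerenes}, with an
appendix by J.~Goedgebeur, arXiv:2304.01655.

\bibitem{eriksson}
F.~Eriksson, \emph{On the measure of solid angles}, Math. Mag. \textbf{63}
(1990), 184--187.

\bibitem{lpz}
S.~Langerman, N.~Potvin and B.~Zolotov, \emph{Enumerating all convex polyhedra
glued from squares in polynomial time}, arXiv:2104.06787.

\bibitem{thurston}
W.~P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere},
Geom. Topol. Monogr. \textbf{1} (1998), 511--549.

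\end{thebibliography}

\end{document}
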